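# A short proof of global well-posedness for the Allen–Cahn–Ohta–Nakazawa system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Joo, Xu and Zhao used minimizing movements to prove that the Allen–Cahn–Ohta–Nakazawa system with two nonlinear volume constraints has a unique global weak solution with nonincreasing energy. We prove the full theorem with one application of the contraction principle and two short inequalities. No time discretization or compactness argument is needed.

## 1. The theorem

Let $\mathbb T$ be a periodic box of dimension at most $3$. Spatial integrals are taken with respect to normalized Lebesgue measure, which divides the energy by a constant and leaves the equation unchanged. We write $\|\cdot\|_p$ for the $L^p$ norm and $\langle\cdot,\cdot\rangle$ for the $L^2$ inner product, for both scalar and vector functions. Indices $i,j$ range over $\{1,2\}$.

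Fix $\varepsilon>0$, a symmetric positive semidefinite matrix $(\gamma_{ij})$, and
$$\omega_1,\omega_2\in\mathbb R\setminus\{0,1\}.$$
Put
$$f(s)=3s^2-2s^3,\qquad W(s)=18(s^2-s)^2=\tfrac12f'(s)^2,$$
and, for $u=(u_1,u_2)$,
$$W_{\mathrm T}(u)=W(u_1)+W(u_2)+W(1-u_1-u_2).$$
Let $Gh$ be the mean-zero solution $\psi$ of $-\Delta\psi=h-\int h$. The operator $G$ is symmetric and nonnegative on $L^2$, and bounded from $L^2$ to $H^2$. The Ohta–Nakazawa energy is
$$
\begin{aligned}
E(u)={}&\int\Big[\frac\varepsilon2\big(|\nabla u_1|^2+|\nabla u_2|^2+\nabla u_1\cdot\nabla u_2\big)+\frac1{2\varepsilon}W_{\mathrm T}(u)\Big]\\
&+\frac12\sum_{i,j}\gamma_{ij}\big\langle G(f(u_i)-\omega_i),\,f(u_j)-\omega_j\big\rangle .
\end{aligned}
$$
Its $L^2$ gradient is $\mu(u)=-A\Delta u+g(u)$, where
$$
A=\varepsilon\begin{pmatrix}1&1/2\\1/2&1\end{pmatrix},\qquad
g_i(u)=\frac1{2\varepsilon}\frac{\partial W_{\mathrm T}}{\partial u_i}(u)+f'(u_i)\sum_j\gamma_{ij}\,G(f(u_j)-\omega_j).
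$$
The Allen–Cahn–Ohta–Nakazawa system is
$$
\partial_tu_i=-\mu_i(u)-\lambda_if'(u_i),\qquad
\lambda_i=-\frac{\langle\mu_i(u),f'(u_i)\rangle}{\|f'(u_i)\|_2^2},\tag{1}
$$
posed on the constraint set
$$\mathcal M=\Big\{u\in H^1:\ \int f(u_i)=\omega_i\ \text{ for } i=1,2\Big\}.$$

A *global weak solution* is a function
$$u\in C([0,T];L^2)\cap L^\infty(0,T;H^1)\cap L^2(0,T;H^2)\quad\text{for all }T>0$$
such that $u(t)\in\mathcal M$ for almost every $t$, and (1), paired with any element of $L^2$, holds in the sense of distributions in $t$.

**Theorem.** *For every $u^0\in\mathcal M$ there is exactly one global weak solution with $u(0)=u^0$. It belongs to $C([0,\infty);H^1)$, and for all $t\ge0$,*
$$
u(t)\in\mathcal M,\qquad E(u(t))+\int_0^t\|\partial_tu\|_2^2\,ds=E(u^0).\tag{2}
$$
*In particular, the energy is nonincreasing.*

## 2. Previous work and what is new

Existence, uniqueness and energy monotonicity are due to Joo, Xu and Zhao [5, Theorem 2.1]. Our references to that paper follow the arXiv version. They take $(\gamma_{ij})$ positive definite and require continuity in $L^p$, $2\le p<6$. Our uniqueness class contains theirs and our solution belongs to theirs, so the theorem above contains their result.

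Theirs is the only previous proof we know. It solves a constrained minimization problem at each time step and extracts a limit curve by a refined Arzelà–Ascoli theorem. It then smooths that curve with a resolvent, uses the smoothed curve and the implicit function theorem to derive discrete Euler–Lagrange equations, proves discrete $H^2$ bounds, and passes to the limit. Uniqueness takes a separate, long series of estimates.

**The contribution of this note is the proof.** Two inequalities replace all of those steps.

- Lemma 1 bounds the denominators in (1) from below on every bounded subset of $\mathcal M$, before any solution has been constructed.
- Lemma 2 is a single Lipschitz estimate that gives both existence and uniqueness.

The proof also gives conclusions not stated in [5, Theorem 2.1]: continuity in $H^1$, the energy equality (2), Lipschitz dependence on the data in $H^1$, and an explicit lower bound on the denominators for all time.

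The strategy of contraction followed by an energy bound is classical. For heat flows preserving the $L^2$ norm, see Caffarelli and Lin [2] and Antonelli, Cannarsa and Shakarov [1]. There the multiplier is controlled by the $H^1$ norm. Here it contains $\int u_i|\nabla u_i|^2$, which is not. We integrate by parts in the multiplier and treat it as a lower-order forcing term, as Rupp and Spener [7] do for the length-preserving elastic flow. The scalar equation with this type of constraint goes back to Golovaty [4], and the integration by parts in its multiplier appears in Takasao [8]. Lemma 1 uses the Modica–Mortola trick [6] to quantify a fact used in [5]: an $H^1$ function with values in $\{0,1\}$ is constant.

No result from these papers is used below. Besides Fourier series, the contraction principle, and the inequalities of Hölder and Gronwall, we need only the Sobolev embedding $H^1\subset L^6$ and the Poincaré inequality
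$$\Big\|h-\int h\Big\|_1\le C_P\|\nabla h\|_1 .$$

## 3. Three lemmas

Call a map between normed spaces *tame* if it is Lipschitz on every bounded set. Bounded multilinear maps are tame, and so are sums and compositions of tame maps.

By Hölder's inequality and $H^1\subset L^6$, a polynomial of degree $k$ in $(u_1,u_2)$, with $1\le k\le6$, is tame from $H^1$ to $L^{6/k}$. In particular, $f'(u_i)$ is tame into $L^3$, while $f(u_i)$ and $\partial W_{\mathrm T}/\partial u_i$ are tame into $L^2$. Moreover, $G:L^2\to L^6$ and multiplication $L^3\times L^6\to L^2$ are bounded. Hence $g:H^1\to L^2$ is tame, and so are the real-valued functions $E$ and
$$D(u):=\min_i\|f'(u_i)\|_2^2$$
on $H^1$.

### The denominators

**Lemma 1.** *Let $m(s)=\operatorname{dist}(s,\{0,1\})$. For every scalar $v\in H^1$,*
$$
m\Big(\int f(v)\Big)\le\|f'(v)\|_2\,\big(\|f'(v)\|_2+C_P\|\nabla v\|_2\big).\tag{3}
$$
*Consequently, $D$ has a positive lower bound on every $H^1$-bounded subset of $\mathcal M$.*

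*Proof.* For $s\le\frac12$ we have $3-2s=1+2(1-s)\le8(1-s)^2$, so
$$0\le f(s)\le8s^2(1-s)^2\le f'(s)^2.$$
By the symmetry $f(1-s)=1-f(s)$, it follows that $m(f(s))\le f'(s)^2$ for all real $s$.

Let $v$ be smooth and put $\omega=\int f(v)$. Since $m$ is $1$-Lipschitz,
$$m(\omega)\le f'(v)^2+|f(v)-\omega|$$
pointwise. Integrating and using
$$\|f(v)-\omega\|_1\le C_P\|f'(v)\nabla v\|_1\le C_P\|f'(v)\|_2\|\nabla v\|_2$$
gives (3). Both sides of (3) are continuous on $H^1$, so it holds for all $v\in H^1$.

Now take $v=u_i$ with $u$ in a bounded subset of $\mathcal M$. The left side of (3) is the fixed number $m(\omega_i)>0$, and the bracket on the right is bounded. ∎

### The nonlinearity

For $\delta>0$ and $u\in H^2$, define
$$
q_i(u)=\frac{f'(u_i)}{\max\{\delta,\|f'(u_i)\|_2^2\}},\qquad
N_i(u)=-g_i(u)+\langle\mu_i(u),f'(u_i)\rangle\,q_i(u).
$$
Then $N(0)=0$, because $g(0)=0$ and $f'(0)=0$. Wherever $D(u)\ge\delta$, system (1) is the same as
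$$\partial_tu-A\Delta u=N(u).\tag{4}$$

**Lemma 2.** *For all $\delta,R>0$ there is a constant $L$ such that, whenever $u,v\in H^2$ have $H^1$ norm at most $R$,*
$$
\|N(u)-N(v)\|_2^2\le L\,\big(1+\|u\|_{H^2}+\|v\|_{H^2}\big)\,\|u-v\|_{H^1}^2.\tag{5}
$$

*Proof.* Integration by parts gives
$$N_i(u)=\Big[-g_i(u)+\langle g_i(u),f'(u_i)\rangle q_i(u)\Big]+\sum_jA_{ij}\,b_{ij}(u)\,q_i(u),$$
where
$$b_{ij}(u)=\int f''(u_i)\,\nabla u_i\cdot\nabla u_j .$$
Since $r\mapsto1/\max\{\delta,r\}$ is Lipschitz, $q_i$ is tame from $H^1$ to $L^2$. Hence so is the square bracket, and it remains to treat $b_{ij}q_i$.

Put $w=u-v$ and $\rho=(1+\|u\|_{H^2}+\|v\|_{H^2})^{1/2}$. Constants $C$ may depend on $\delta$ and $R$. By the Hölder and Sobolev inequalities,
$$\|\nabla u\|_3\le\|\nabla u\|_2^{1/2}\|\nabla u\|_6^{1/2}\le C\rho,$$
and likewise for $v$. Since $f''(s)=6-12s$, we have $\|f''(v_i)\|_6\le C$ and
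$$
b_{ij}(u)-b_{ij}(v)=\int\Big[-12w_i\,\nabla u_i\cdot\nabla u_j+f''(v_i)\,\nabla w_i\cdot\nabla u_j+f''(v_i)\,\nabla w_j\cdot\nabla v_i\Big].
$$
Apply Hölder's inequality with exponents $6,2,3$, in the order written, to these three products and to $b_{ij}(v)$. This gives
$$|b_{ij}(u)-b_{ij}(v)|\le C\rho\|w\|_{H^1},\qquad |b_{ij}(v)|\le C\rho .$$
Therefore
$$
\begin{aligned}
\|b_{ij}(u)q_i(u)-b_{ij}(v)q_i(v)\|_2
&\le|b_{ij}(u)-b_{ij}(v)|\,\|q_i(u)\|_2+|b_{ij}(v)|\,\|q_i(u)-q_i(v)\|_2\\
&\le C\rho\|w\|_{H^1}.
\end{aligned}
$$
Since $\rho\ge1$, we obtain $\|N(u)-N(v)\|_2\le C\rho\|w\|_{H^1}$, which is (5). ∎

In particular, $N:H^2\to L^2$ is continuous. Taking $v=0$ in (5) shows that $N(u)\in L^2(0,T;L^2)$ whenever $u\in L^\infty(0,T;H^1)\cap L^2(0,T;H^2)$.

### The linear equation

The last lemma is textbook material (compare [3, §§5.9, 7.1]); we include its proof. For $0<T\le1$, let
$$X_T=C([0,T];H^1)\cap L^2(0,T;H^2)\cap H^1(0,T;L^2).$$
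This is a Banach space with the norm
$$\|u\|_{X_T}=\sup_{[0,T]}\|u\|_{H^1}+\|u\|_{L^2(0,T;H^2)}+\|\partial_tu\|_{L^2(0,T;L^2)}.$$

**Lemma 3.** *(a) For $a\in H^1$ and $h\in L^2(0,T;L^2)$, the problem $\partial_tu-A\Delta u=h$, $u(0)=a$, has exactly one distributional solution $u=S(a,h)$ in $C([0,T];L^2)$. It lies in $X_T$, and*
$$\|S(a,h)\|_{X_T}\le C_0\big(\|a\|_{H^1}+\|h\|_{L^2(0,T;L^2)}\big),\tag{6}$$
*with $C_0$ independent of $T\le1$.*

*(b) For every $u\in X_T$ and $t\in[0,T]$,*
$$\int f(u_i(t))-\int f(u_i(0))=\int_0^t\langle f'(u_i),\partial_tu_i\rangle\,ds,$$
$$E(u(t))-E(u(0))=\int_0^t\langle\mu(u),\partial_tu\rangle\,ds.$$

*Proof.* (a) Each Fourier coefficient of $u$ solves a linear ODE. This gives uniqueness, and it gives existence when $a$ and $h$ have finitely many spatial modes. In that case, squaring the equation and integrating yields
$$
\langle A\nabla u(t),\nabla u(t)\rangle+\int_0^t\big(\|\partial_tu\|_2^2+\|A\Delta u\|_2^2\big)\,ds
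=\langle A\nabla a,\nabla a\rangle+\int_0^t\|h\|_2^2\,ds .
$$
Since $A$ is positive definite and $\|u(t)\|_2\le\|a\|_2+\|\partial_tu\|_{L^2(0,T;L^2)}$, this proves (6). The general case follows by linearity and density.

(b) Let $P_n$ be the Fourier projection onto frequencies of size at most $n$. Then $P_nu\to u$ in $X_T$: the supremum term converges because $u([0,T])$ is compact in $H^1$, and the other two by dominated convergence. For $P_nu$, both identities are the finite-dimensional chain rule. By tameness, their left sides converge, and $f'(P_nu_i)\to f'(u_i)$ and $\mu(P_nu)\to\mu(u)$ in $L^2(0,T;L^2)$. So both identities pass to the limit. ∎

## 4. Proof of the theorem

**Step 1: choice of constants.** Let
$$K=\{a\in\mathcal M:\ E(a)\le E(u^0)\}.$$
The nonlocal term of $E$ is nonnegative, $W=\frac12(f')^2$, and $|\xi|^2+|\eta|^2+\xi\cdot\eta\ge\frac12(|\xi|^2+|\eta|^2)$. Hence
$$
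E(a)\ge\sum_i\Big(\frac\varepsilon4\|\nabla a_i\|_2^2+\frac1{4\varepsilon}\|f'(a_i)\|_2^2\Big).\tag{7}
$$
Since $|s|\le1+|f'(s)|$, the set $K$ is bounded in $H^1$. By Lemma 1, we can fix $\delta>0$ with $D\ge2\delta$ on $K$.

Put $R=2C_0\sup_{a\in K}\|a\|_{H^1}$, take $L$ from Lemma 2, and fix $\tau\in(0,1]$ with
$$C_0^2L(1+2R)\sqrt\tau\le\tfrac14 .$$

**Step 2: contraction.** Let $a\in K$. On the closed ball $B=\{u\in X_\tau:\|u\|_{X_\tau}\le R\}$, define $\Phi(u)=S(a,N(u))$. For $u,v\in B$, estimates (6) and (5) and the Cauchy–Schwarz inequality in time give
$$
\begin{aligned}
\|\Phi(u)-\Phi(v)\|_{X_\tau}^2
&\le C_0^2L\,\|u-v\|_{X_\tau}^2\int_0^\tau\big(1+\|u\|_{H^2}+\|v\|_{H^2}\big)\,dt\\
&\le C_0^2L(1+2R)\sqrt\tau\,\|u-v\|_{X_\tau}^2\le\tfrac14\|u-v\|_{X_\tau}^2 .
\end{aligned}
$$
Also $\|\Phi(0)\|_{X_\tau}\le C_0\|a\|_{H^1}\le R/2$. Thus $\Phi$ is a $\frac12$-contraction of $B$ into itself. Its fixed point $u$ solves (4) on $[0,\tau]$, with $u(0)=a$.

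**Step 3: the solution stays in $K$.** The function $t\mapsto D(u(t))$ is continuous and is at least $2\delta$ at $t=0$. Let $t_*$ be the largest time in $(0,\tau]$ such that $D(u)\ge\delta$ on $[0,t_*]$. On this interval $u$ solves (1). The formula for $\lambda_i$ gives
$$\langle f'(u_i),\partial_tu_i\rangle=0$$
for almost every time, and hence
$$\langle\mu(u),\partial_tu\rangle=\sum_i\langle\mu_i(u)+\lambda_if'(u_i),\partial_tu_i\rangle=-\|\partial_tu\|_2^2 .$$
By Lemma 3(b), (2) holds on $[0,t_*]$ with $a$ in place of $u^0$. In particular $u(t_*)\in K$, so $D(u(t_*))\ge2\delta$. By continuity and maximality, $t_*=\tau$.

We have shown that every $a\in K$ is the initial value of a solution of (1) in $X_\tau$ with $u(\tau)\in K$, and that $\tau$ does not depend on $a$. Start at $u^0$ and repeat the construction on $[\tau,2\tau]$, $[2\tau,3\tau]$, and so on. The pieces join continuously in $H^1$ and form a global weak solution satisfying (2).

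**Step 4: uniqueness.** Let $u,v$ be global weak solutions with initial value $u^0$. For almost every $t\in[0,1]$, both lie in a fixed $H^1$-bounded subset of $\mathcal M$. By Lemma 1, both solve (4) on $[0,1]$ for some $\delta>0$, possibly smaller than before. Lemma 2 applies with a new constant $L$, and $N(u),N(v)\in L^2(0,1;L^2)$.

By Lemma 3(a), $u-v=S(0,N(u)-N(v))\in X_1$. Applying (6) on $[0,t]$ and then (5), we obtain
$$
\|u(t)-v(t)\|_{H^1}^2\le C_0^2L\int_0^t\big(1+\|u\|_{H^2}+\|v\|_{H^2}\big)\|u-v\|_{H^1}^2\,ds,\qquad 0\le t\le1 .
$$
The weight is integrable, so Gronwall's inequality gives $u=v$ on $[0,1]$. Repeating the argument on successive unit intervals completes the proof. ∎

## 5. Complements

None of the following is needed for the theorem.

**Quantitative bounds.** Combining (2), (3) and (7) gives
$$
\|f'(u_i(t))\|_2^2\ \ge\ \frac{\varepsilon\,\operatorname{dist}(\omega_i,\{0,1\})^2}{4(\varepsilon+C_P)^2\,E(u^0)}\qquad\text{for all }t\ge0 .
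$$
If $u,\tilde u$ are the solutions with data $a,\tilde a\in K$, the estimate of Step 2 gives
$$\|u-\tilde u\|_{X_\tau}\le C_0\|a-\tilde a\|_{H^1}+\tfrac12\|u-\tilde u\|_{X_\tau}.$$
By iteration, the solution map is Lipschitz from $K$ to $C([0,T];H^1)$ for every $T$.

**Unprescribed multipliers.** Uniqueness still holds if the $\lambda_i$ are regarded as unknown functions in $L^1_{\mathrm{loc}}(0,\infty)$. In that case the equation makes $u$ locally absolutely continuous in $L^2$, hence differentiable almost everywhere. By interpolation $u$ is continuous in $L^4$, so the constraints hold at all times. At a time $t$ of differentiability, they give
$$
0=\Big\langle\int_0^1f'\big((1-\theta)u_i(t)+\theta u_i(t+s)\big)\,d\theta,\ \frac{u_i(t+s)-u_i(t)}{s}\Big\rangle .
$$
Letting $s\to0$ yields $\langle f'(u_i),\partial_tu_i\rangle=0$. By Lemma 1, this forces the formula for $\lambda_i$ in (1).

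**Boundary conditions.** The same proof works on a smooth bounded connected domain of dimension at most $3$, with homogeneous Dirichlet or Neumann conditions and the corresponding inverse Laplacian $G$. Read $H^1$ and $H^2$ as the form domain and operator domain of the Laplacian, and replace Fourier modes by its eigenfunctions. The integration by parts in Lemma 2 has no boundary term. In the Dirichlet case this is because $f'(0)=0$.

## References

1. P. Antonelli, P. Cannarsa and B. Shakarov, *Existence and asymptotic behavior for $L^2$-norm preserving nonlinear heat equations*, arXiv:2210.04603.
2. L. Caffarelli and F. Lin, *Nonlocal heat flows preserving the $L^2$ energy*, Discrete Contin. Dyn. Syst. 23 (2009), 49–64.
3. L. C. Evans, *Partial Differential Equations*, 2nd ed., American Mathematical Society, 2010.
4. D. Golovaty, *The volume-preserving motion by mean curvature as an asymptotic limit of reaction-diffusion equations*, Quart. Appl. Math. 55 (1997), 243–298.
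5. S. Joo, X. Xu and Y. Zhao, *Analysis of the Allen–Cahn–Ohta–Nakazawa model in a ternary system*, Interfaces Free Bound. 23 (2021), 535–559; arXiv:2005.09185.
6. L. Modica and S. Mortola, *Un esempio di $\Gamma^-$-convergenza*, Boll. Un. Mat. Ital. B (5) 14 (1977), 285–299.
7. F. Rupp and A. Spener, *Existence and convergence of the length-preserving elastic flow of clamped curves*, arXiv:2009.06991.
8. K. Takasao, *Existence of weak solution for volume preserving mean curvature flow via phase field method*, arXiv:1511.01687.
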